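\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{fact}[thm]{Fact}
\def\nat{{\mathbb N}}
\def\cS{{\mathcal S}}
\def\cN{{\mathcal N}}
\def\cC{{\mathcal C}}
\def\bw{{\mathbf w}}
\def\ep{\varepsilon}
\def\al{\alpha}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}

\begin{document}
\title{Prescribed Sets of Spreading Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the countable sets of subsymmetric sequences that occur, up to equivalence, as the set of weakly null spreading models of a Banach space. When its members have finite cotype, such a set occurs in every subspace of one reflexive space. We also characterize the countable sets that occur in uniformly convex spaces, and exhibit one that occurs only in spaces containing $\ell_1$.
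\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $SP_w(X)$ be the set of equivalence classes of spreading models of normalized weakly null sequences in $X$, ordered by domination. Dilworth, Odell and Sar\i\ \cite{DOS} proved that every countable lattice with a minimum and with no infinite increasing sequence is order-isomorphic to $SP_w(X)$ for a reflexive $X$. Leung and Tang \cite{LeT} extended this to semi-lattices, with $X$ non-reflexive, and left the reflexive case open. These theorems prescribe an order type, using sequences built for the purpose. Beanland, Freeman and Motakis \cite{BFM} prescribed the spreading models themselves, in all subspaces of a reflexive space, when they form a finite set of $\ell_p$'s.

Here we prescribe an arbitrary countable set $\cS$ of spreading models. In \S1 and \S2 we show that $\cS=SP_w(X)$ for some $X$ if and only if $\cS$ is closed under joins, has no infinite increasing sequence, and consists of submultiplicative sequences. In \S3 we construct a reflexive $X$ with $SP_w(Y)=\cS$ for every subspace $Y$, provided each member of $\cS$ has finite cotype, or is symmetric and does not contain $c_0$, or is $c_0$ itself. We also determine exactly when $X$ can be uniformly convex. The realization theorems just quoted are consequences. In \S4 we show that the proviso cannot be dropped, even when $\cS$ has one element.

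The construction in \S3 uses saturation under constraints, which is due to Odell and Schlumprecht \cite{OS1,OS2}. Very fast growing sequences of functionals, and indices that measure their action, are taken from \cite{ABM,BFM,AM}. Submultiplicative Lorentz weights go back to \cite{ACL} and are the basis of \cite[\S2]{DOS} and \cite{LeT}. What we add is a class of operations, called shapes, which is large enough to turn submultiplicativity into an upper estimate for all block sequences.

\section{Background and observations}

Scalars are real, and subspaces are closed and infinite-dimensional. Let $\cN$ be the set of $1$-unconditional, $1$-spreading norms $s$ on $c_{00}$ with $s(e_1)=1$. We write $s\lesssim t$ if $s\le Ct$ for some $C$, and $s\sim t$ if also $t\lesssim s$. Put $1_N=e_1+\dots+e_N$ and
$$B_s=\{c\in c_{00}^+:\langle c,a\rangle\le s(a)\text{ for all }a\}.$$
Recall that $s(1_N)=o(N)$ unless $s\sim\ell_1$, and $s(1_N)\to\infty$ unless $s\sim c_0$.

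A sequence $(x_j)$ generates the \emph{spreading model} $u$ if $\|\sum_{i\le d}a_ix_{j_i}\|\to u(a)$ as $j_1\to\infty$, where $j_1<\dots<j_d$. If $(x_j)$ is normalized and weakly null, then $\bar u(a)=\max_\pm u((\pm a_i))$ belongs to $\cN$ and $u\le\bar u\le2u$. So $SP_w(X)$ is a set of equivalence classes in $\cN$.

Throughout, $\cS$ is a nonempty set of such classes, with representatives $(s_\al)_{\al\in I}$, and $\al\preceq\beta$ means $s_\al\lesssim s_\beta$. Consider the conditions
\begin{itemize}
\item[(J)] $\cS$ is closed under taking the maximum of two norms;
\item[(N)] $\cS$ contains no infinite strictly increasing sequence.
\end{itemize}
Under (J) and (N), every nonempty $\Lambda\subseteq I$ has a least upper bound $\bigvee\Lambda$, which is already the join of a finite subset of $\Lambda$.

\begin{fact}\label{f:JN}
$SP_w(X)$ satisfies (J) \cite{AOST}. If it is countable, it satisfies (N) \cite{S}.
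\end{fact}

\begin{fact}\label{f:sup}\cite[Theorem 1.4]{DOS}
If $SP_w(X)$ satisfies (N), the supremum of any family of spreading models of normalized weakly null sequences in $X$ is equivalent to the maximum of finitely many of them.
\end{fact}

For finite sequences $a,b$, let $a\otimes b$ be the concatenation $(a_1b,\dots,a_db)$. Put
$$\hat s(a)=\sup_{b\ne0}\frac{s(a\otimes b)}{s(b)}.$$
Then $\hat s\in\cN$, $s\le\hat s$, and $\hat s(a\otimes b)\le\hat s(a)\hat s(b)$.

\begin{defn}
The norm $s$ is \emph{submultiplicative} if $s(a\otimes b)\le Cs(a)s(b)$ for some $C$, that is, if $\hat s\sim s$. This depends only on the class of $s$. The representatives $(s_\al)$ form a \emph{uniform system} if $\sup_{\al\preceq\beta}\hat s_\al\lesssim s_\beta$ for each $\beta\in I$. Our third condition on $\cS$ is
\begin{itemize}
\item[(M)] every member of $\cS$ is submultiplicative.
\end{itemize}
\end{defn}

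\begin{prop}\label{p:nec}
Suppose that $SP_w(X)$ satisfies {\rm(N)}. Choose in each class a spreading model $u_\al$ of a normalized weakly null sequence. Then $(\bar u_\al)$ is a uniform system. In particular {\rm(M)} holds.
\end{prop}

\begin{proof}
Fix $\beta$. By Fact~\ref{f:sup} there is $C$ such that every such spreading model $u\lesssim u_\beta$ satisfies $u\le Cu_\beta$. For $b\ne0$, the norm $u_\al(\,\cdot\otimes b)/u_\al(b)$ is generated by identically distributed blocks of the sequence generating $u_\al$, and it is equivalent to $u_\al$. So $u_\al(a\otimes b)\le Cu_\beta(a)u_\al(b)$ whenever $\al\preceq\beta$.
\end{proof}

For countable sets, uniformity comes for free.

\begin{prop}\label{p:unif}
A countable set satisfying {\rm(J)}, {\rm(N)} and {\rm(M)} has a uniform system of representatives.
\end{prop}

\begin{proof}
Let $I$ be an initial segment of $\nat$. Replacing $s_\al$ by $\hat s_\al$, assume that $s_\al(a\otimes b)\le s_\al(a)s_\al(b)$. We choose constants $C_1,C_2,\dots$ so that for all $\al$ and $n$ there is $K(\al,n)$ with
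\begin{equation}\label{e:word}
s_\al(a_1\otimes\dots\otimes a_k)\le K(\al,n)\prod_{i=1}^kC_{\beta_i}s_{\beta_i}(a_i)
\end{equation}
whenever $k\ge0$, $\al\preceq\beta_i$ and $\beta_i\le n$. The empty product is $e_1$, so the case $n=0$ is trivial.

Suppose that $C_1,\dots,C_{n-1}$ are chosen. The set $F(\al)=\{\beta\le n:\al\preceq\beta\}$ takes finitely many values. For each value $F$, the join $\gamma$ of all $\al$ with $F(\al)=F$ also has $F(\gamma)=F$. It suffices to prove \eqref{e:word} for these finitely many $\gamma$, and only those with $n\in F(\gamma)$ need attention. Write $s_\gamma\le Ms_n$. Cutting the product at the $r$ factors with $\beta_i=n$ leaves $r+1$ runs covered by the inductive hypothesis, at a total cost of $K(\gamma,n-1)^{r+1}M^r$. So it is enough to take $C_n\ge MK(\gamma,n-1)$ for each such $\gamma$.

Now let
$$s'_\al(b)=\sup\frac{s_\al(a_1\otimes\dots\otimes a_k\otimes b)}{\prod_iC_{\beta_i}s_{\beta_i}(a_i)},$$
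the supremum being over $k\ge0$, $a_i\ne0$, and $\beta_i\succeq\al$ with $\beta_i\le\al$. Then $s'_\al\sim s_\al$ by \eqref{e:word}. Also $s'_\al(a\otimes b)\le C_\beta s_\beta(a)s'_\al(b)$ if $\al\preceq\beta$ and $\al\ge\beta$. For fixed $\beta$ this covers all but finitely many $\al\preceq\beta$, and (M) covers the others. Hence the norms $s'_\al/s'_\al(e_1)$ form a uniform system.
\end{proof}

\section{Countable sets of spreading models}

\begin{thm}\label{t:A}
A countable set $\cS$ equals $SP_w(X)$ for some Banach space $X$ if and only if it satisfies {\rm(J)}, {\rm(N)} and {\rm(M)}. A set of any cardinality that satisfies {\rm(N)} equals some $SP_w(X)$ if and only if it satisfies {\rm(J)} and has a uniform system.
\end{thm}

We first deal with a single norm.

\begin{lem}\label{l:single}
For each $s\in\cN$ there is a space $X_s$ with a normalized weakly null unconditional basis such that every spreading model $u$ of a normalized weakly null sequence in $X_s$ satisfies $s\lesssim u\le\hat s$.
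\end{lem}

\begin{proof}
If $s\sim\ell_1$, taking tensor powers shows that $\hat s=\|\cdot\|_1$, and Tsirelson's space $T$ \cite{FJ} works. Assume that $s\not\sim\ell_1$. Let $H_m$ consist of the sums $h_1+\dots+h_k$ of successive nonzero elements of $B_s$, supported in $[m,\infty)$, with
$$\|h_1\|_\infty\le1/m,\qquad\|h_{i+1}\|_\infty\le1/\max\supp h_i.$$
Put $\nu_m(x)=\sup_{h\in H_m}\langle h,|x|\rangle$, and let $X_s$ be the completion of $(c_{00},\nu_1)$. For $x$ supported in $[m,\infty)$,
$$s(x)\le\nu_1(x)\le s(x)+\nu_m(x),\qquad\nu_m(x)\le\|x\|_1/m.$$
So the basis generates $s$, and hence it is weakly null.

Let $(x_j)$ be a normalized weakly null block sequence generating $u$. Then $\lim_m\limsup_j\nu_m(x_j)=0$. Otherwise we could concatenate functionals from sets $H_{m_i}$, with $m_i$ growing fast, to obtain an $\ell_1$ subsequence.

Let $z_j$ be the restriction of $x_j$ to its $K$ largest coordinates. For large $j$ we have $\|x_j-z_j\|_\infty\le\nu_K(x_j)$. Since $s(1_N)=o(N)$, an element of $B_s$ has at most some number $R_m$ of coordinates exceeding $1/m$. Hence, for large $j$,
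$$\nu_1(x_j-z_j)\le R_m\nu_K(x_j)+2\nu_m(x_j).$$
Given $0<\eta<1$, choose $m$ and then $K$ to make this eventually less than $\eta$. Along a subsequence, the lists of coefficients of the $z_j$ converge to some $b\in\mathbb R^K$ with $0<s(b)\le1$. Therefore
$$\|b\|_\infty s(a)\le s(a\otimes b)\le u(a)\le s(a\otimes b)+\eta\|a\|_1\le\hat s(a)+\eta\|a\|_1.$$
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Necessity follows from Fact~\ref{f:JN} and Proposition~\ref{p:nec}. For sufficiency we may, by Proposition~\ref{p:unif}, start from a uniform system $(s_\al)$. Let $X=(\sum_\al X_{s_\al})_{\ell_1}$. The bases of the summands show that $\cS\subseteq SP_w(X)$.

A weakly null sequence in an $\ell_1$-sum is uniformly close to a finite subsum. So a spreading model of a normalized weakly null sequence has the form $u=\sum_{\al\in\Lambda}c_\al u_\al$, where $c_\al>0$, $\sum c_\al=1$, and $u_\al$ is such a spreading model of $X_{s_\al}$ (compare \cite[Lemma 3.6]{DOS} and \cite{LeT}). Let $\beta=\bigvee\Lambda$. Then $u\le\sup_{\al\preceq\beta}\hat s_\al\lesssim s_\beta$. As $\beta$ is the join of finitely many members of $\Lambda$, also $s_\beta\lesssim u$.
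\end{proof}

\section{Reflexive and uniformly convex spaces}

Call $s\in\cN$ \emph{regular} if its completion has finite cotype, or if $s$ is equivalent to a symmetric norm and its completion does not contain $c_0$. This section is devoted to the next two theorems.

\begin{thm}\label{t:B}
Let $\cS$ be countable and satisfy {\rm(J)}, {\rm(N)} and {\rm(M)}. Suppose that each member other than $c_0$ is regular. Then there is a reflexive space $X$ with a $1$-unconditional basis such that $SP_w(Y)=\cS$ for every subspace $Y$ of $X$.
\end{thm}

\begin{thm}\label{t:C}
For countable $\cS$ the following are equivalent.
\begin{itemize}
\item[(i)] $\cS=SP_w(X)$ for some superreflexive $X$.
\item[(ii)] There is a uniformly convex $X$ with a $1$-unconditional basis such that $SP_w(Y)=\cS$ for every subspace $Y$ of $X$.
\item[(iii)] $\cS$ satisfies {\rm(J)} and {\rm(N)}, and has a uniform system whose members are $p$-convex and $r$-concave with a common constant, for some $1<p\le r<\infty$.
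\end{itemize}
\end{thm}

For finite $\cS$, (iii) says that (J) and (M) hold and that every member is superreflexive.

One construction serves for both theorems. Let $\cS$ satisfy (J) and (N), and let $(s_\al)$ be a uniform system, indexed by an initial segment $I$ of $\nat$ so that $s_1$ represents the largest class. Put $\theta_\al=2^{-\al-1}$. Fix $1<q\le\infty$, with conjugate exponent $\kappa$. Theorem~\ref{t:B} needs only $q=\infty$, $\kappa=1$.

Until \S\ref{s:exc} we assume that each $s_\al$ is regular and not equivalent to $\ell_1$. If $q<\infty$, we also assume that each $s_\al$ is $q$-concave with constant one and dominates $\ell_{q_0}$ for some $q_0<q$. Thus $N^{1/q}=o(s_\al(1_N))$ and $s_\al(1_N)=o(N)$.

\subsection{Shapes}
Operations on vectors are coordinatewise. Put $f\oplus g=(f^\kappa+g^\kappa)^{1/\kappa}$. For $A\subseteq c_{00}^+$, let $\co A$ be the set of $g\in c_{00}^+$ that lie below a finite combination $\bigoplus_k\mu_kf_k$ with $f_k\in A$, $\mu_k\ge0$ and $\sum\mu_k^\kappa=1$. This set is convex, $\co\co A=\co A$, and $\co B_{s_\al}=B_{s_\al}$. Put
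$$\|x\|_A=\sup\{\langle g,|x|\rangle:g\in\co A\}.$$
If $A_1,\dots,A_d$ live on disjoint sets, then taking products of weights gives
\begin{equation}\label{e:prod}
\co A_1+\dots+\co A_d\subseteq\co(A_1+\dots+A_d).
\end{equation}

A \emph{shape} is a formal expression $w=\phi(c^l)$, built with the operations $+$ and $\oplus$ from finitely many finite sequences $c^l$ of nonnegative numbers, its \emph{leaves}. We also regard $\phi$ as a function of nonnegative variables, one for each leaf. It is monotone and sublinear. Shapes can be combined by $+$ and $\oplus$, and multiplied by nonnegative scalars leaf by leaf. Let $|w|$ be the total number of entries. Writing $\|c\|_{(N)}$ for the sum of the $N$ largest entries of $c$, put
$$\ep_N(w)=\phi(\|c^l\|_{(N)})\quad(1\le N\le\infty),\qquad\ep(w)=\ep_1(w).$$

Let $\cC$ be a family of finite sequences in $c_{00}^+$, called \emph{chains}. Define $w(\cC)$ to be the set of $g\in c_{00}^+$ such that
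$$g\le\phi(h_l)\quad\text{for some}\quad h_l\in\co\Big\{\sum_\nu c^l_\nu f_\nu:(f_\nu)\in\cC\Big\}.$$
Induction on $\phi$, with Minkowski's inequality, gives the following.
\begin{itemize}
\item[(S1)] If $h_l\in t_l\co A$ for all $l$, then $\phi(h_l)\in\phi(t_l)\co A$.
\item[(S2)] $\co w(\cC)=w(\cC)$. Replacing a leaf $c$ by $\bigoplus_k\mu_kc$, where $\sum\mu_k^\kappa=1$, changes neither $w(\cC)$ nor $\ep_N(w)$.
\end{itemize}
After such replacements, a given $g\in w(\cC)$ lies below $\phi(\sum_\nu c^l_\nu f^l_\nu)$, with a single chain $(f^l_\nu)_\nu$ for each leaf. We call this \emph{expanding} $w$.

Let $\cC_0$ consist of the sequences whose nonzero terms are successive unit vectors, and put $P_w=\|\cdot\|_{w(\cC_0)}$. This seminorm is $1$-spreading, $P_{w+w'}=P_w+P_{w'}$, and $P_w(e_1)=\ep(w)$. By (S1),
\begin{equation}\label{e:Pw}
P_w(b)\le\ep_N(w)\|b\|_q\qquad\text{if }|\supp b|\le N.
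\end{equation}

Call $w$ \emph{$\al$-admissible} if $P_w\le\theta_\al s_\al$. In that case $\ep(w)\le\theta_\al$. A single leaf from $\theta_\al B_{s_\al}$ is $\al$-admissible. So is $\bigoplus\mu_kw_k$, if every $w_k$ is and $\sum\mu_k^\kappa\le1$. Let $c^*_v$ denote the $v$-th largest entry of $c$, or $0$ if there is none. Placing the $v$ largest entries of each leaf on $e_1,\dots,e_v$ shows that an $\al$-admissible shape satisfies
\begin{equation}\label{e:omega}
\phi((c^l)^*_v)\le\omega(v):=\sup_\beta\theta_\beta s_\beta(1_v)/v.
\end{equation}
Note that $\omega(v)\to0$.

The next lemma is the reason for working with shapes.

\begin{lem}\label{l:fold}
In each leaf of an $\al$-admissible shape $w$ choose $d$ successive, possibly empty, segments. Let $w|_i$ be obtained by keeping only the $i$-th segment of every leaf. For $0\ne a\in\mathbb R_+^d$, the shape $V=\hat s_\al(a)^{-1}\sum_ia_i\,w|_i$ is $\al$-admissible, and $\hat s_\al(a)\ep(V)\le P_w(a)$.
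\end{lem}

\begin{proof}
Norm the $i$-th copy of $b$ in $a\otimes b$ by an element of $w|_i(\cC_0)$ supported on that copy. By \eqref{e:prod}, the sum of these functionals is in $w(\cC_0)$. Hence
$$\sum_ia_iP_{w|_i}(b)\le P_w(a\otimes b)\le\theta_\al\hat s_\al(a)s_\al(b).$$
For the second assertion take $b=e_1$.
\end{proof}

\subsection{The space}
A \emph{scheme} is a family $\bw=(w^\al)$, indexed by a finite subset of $I$, where $w^\al$ is an $\al$-admissible shape with rational entries and not all entries vanish. Missing components are taken to be zero. A \emph{subscheme} is a scheme obtained by setting some entries to zero. Enumerate all schemes as $\bw_n=(w_n^\al)$ so that the subschemes of $\bw_n$ occur among $\bw_1,\dots,\bw_n$.

Choose integers $0=r_1<N_1<r_2<N_2<\cdots$ such that
\begin{equation}\label{e:scales}
\omega(r_{k+1})\le1/N_k,\qquad(r_k+1)N_k^{1/q}=o(s_\al(1_{N_k}))\quad\text{for each }\al.
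\end{equation}
Choose $\chi:\nat\to I$ taking each value infinitely often. A scheme is \emph{$(\al,m)$-good} if each of its components $w$ satisfies
$$\ep(w)\le1/m,\qquad\ep_{N_k}(w)\le r_k+1\quad\text{whenever }\chi(k)\le m\text{ and }\chi(k)\ne\al.$$

Let $G_{\al,m}$, $\cC_{\al,m}$ and $D_n$ be the smallest sets with these properties.
\begin{itemize}
\item $G_{\al,m}$ contains $te_k$ for $0\le t\le1$ and $k\ge m$. It contains $D_n$ whenever $n\ge m$ and $\bw_n$ is $(\al,m)$-good.
\item $\cC_{\al,m}$ consists of the finite sequences $(f_\nu)$ in $G_{\al,m}$ such that $f_{\nu'}\in G_{\al,k+1}$ whenever $\nu<\nu'$ and $k\in\supp f_\nu$.
\item $D_n=\sum_\al w_n^\al(\cC_{\al,n})$.
\end{itemize}
By induction, $G_{\al,m}$ and $D_m$ consist of vectors supported in $[m,\infty)$ with coordinates at most $1$. The terms of a chain are successive, and decreasing some terms of a chain gives a chain. The sets $G_{\al,m}$ and $\cC_{\al,m}$ decrease with $m$, and $\co D_n=D_n$.

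Let $D=\{e_k:k\in\nat\}\cup\bigcup_nD_n$, and let $X$ be the completion of $c_{00}$ under $\|\cdot\|=\|\cdot\|_D$. The unit vectors form a normalized $1$-unconditional basis. By H\"older's inequality $X$ is $q$-concave with constant one.

Every element of $\co D$ lies below $g_0+g$, where $\|g_0\|_\kappa\le1$ and
\begin{equation}\label{e:g}
g=\bigoplus_n\mu_ng_n,\qquad g_n\in D_n,\qquad\sum\mu_n^\kappa\le1.
\end{equation}
The same holds for $\co G_{\al,m}$, using only those $n\ge m$ for which $\bw_n$ is $(\al,m)$-good. If only indices $n\ge m$ occur in \eqref{e:g}, Minkowski's inequality gives
\begin{equation}\label{e:W}
g\le\sum_\al g^\al,\qquad g^\al\in W^\al(\cC_{\al,m}),\qquad W^\al:=\bigoplus_n\mu_nw_n^\al.
\end{equation}
Here $W^\al$ is $\al$-admissible, and $\ep_N(W^\al)$ is at most the largest $\ep_N(w_n^\al)$ that occurs.

Write $\|x\|_{\al,m}=\|x\|_{G_{\al,m}}$. For $x\ne0$ with $k=\min\supp x$, put $\pi_\al(w,x)=\|x\|_{w(\cC_{\al,k})}$. Restrict each chain to $\supp x$ and split off its first nonzero term. With (S1), this gives the first of the estimates
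\begin{equation}\label{e:first}
\|x\|_{w(\cC_{\al,m})}\le\ep(w)\|x\|_{\al,m}+\pi_\al(w,x),\qquad\pi_\al(w,x)\le\ep_\infty(w)\|x\|_{\al,k}.
\end{equation}
The second is immediate from (S1).

\subsection{Block sequences}
Let $(x_j)$ be a normalized block sequence. All our seminorms depend only on moduli, so we may assume that $x_j\ge0$. Put $M_j=\max\supp x_{j-1}$, with $M_1=0$. We call $(x_j)$ \emph{stable} if it generates a spreading model $u$, all the limits
$$\lim_j\|x_j\|_{\al,m}\qquad\text{and}\qquad\pi_\al(w)=\lim_j\pi_\al(w,x_j)$$
exist, and, for shapes with entries in $[0,1]$,
\begin{equation}\label{e:stable}
|\pi_\al(w,x_j)-\pi_\al(w)|\le2^{-j-\al}\qquad\text{if }|w|\le\sum_{n\le M_j}|w_n^\al|^3.
\end{equation}
Shapes of bounded size with entries in $[0,1]$ form finitely many cubes, and the functions $\pi_\al(\cdot,x_j)$ are equi-Lipschitz on them. Also, for each $j$ only finitely many $\al$ are involved in \eqref{e:stable}. So every normalized block sequence has a stable subsequence.

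Fix a stable sequence, and put
$$\gamma_\al=\lim_m\lim_j\|x_j\|_{\al,m},\qquad\Lambda=\{\al:\gamma_\al>0\},$$
$$\rho_\al=\sup\{\pi_\al(w):w\text{ is $\al$-admissible}\}.$$
The function $\pi_\al$ is additive for $+$ and positively homogeneous. By \eqref{e:first} it vanishes if $\al\notin\Lambda$. For each $n$ and all large $j$ we have $\sum_\al\pi_\al(w_n^\al,x_j)\le\|x_j\|$. Approximating admissible shapes from below by rational ones, we get
\begin{equation}\label{e:rho}
\sum_\al\rho_\al\le1.
\end{equation}

\begin{lem}\label{l:lower}
If $\al\in\Lambda$, then $u\ge\frac12\theta_\al\gamma_\al s_\al$.
\end{lem}

\begin{proof}
Let $0\ne c\in B_{s_\al}$ be rational, and let $\bw_n$ consist of the single leaf $\theta_\al c$ in component $\al$. Choose $j_1<j_2<\cdots$, as large as we like, and $f_i\in\co G_{\al,m_i}$ supported in $\supp x_{j_i}$, with $\langle f_i,x_{j_i}\rangle>\gamma_\al/2$. Here $m_1=n$ and $m_{i+1}=1+\max\supp x_{j_i}$. By \eqref{e:prod}, $\theta_\al\sum c_if_i\in D_n$. Hence $u(a)\ge\frac12\theta_\al\gamma_\al\langle c,|a|\rangle$.
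\end{proof}

\begin{lem}\label{l:nonempty}
$\Lambda\ne\emptyset$.
\end{lem}

\begin{proof}
Suppose that all $\gamma_\al$ vanish. Choose $m\ge2$ with $\lim_j\|x_j\|_{1,m}<\frac1{16}$, and then $m'\ge m$ with $\sum_{\al\le m}\lim_j\|x_j\|_{\al,m'}<\frac1{16}$. Choose $K$ so that $\omega(K)$ is less than $1/m'$ and less than every nonzero entry of $\bw_1,\dots,\bw_{m'}$.

Rank the entries of each leaf in decreasing order, and give the colour $\chi(k)$ to the ranks in $(r_k,r_{k+1}]$. Split each $\bw_n$ into subschemes as follows. The \emph{head} has the entries of rank at most $K$. For $2\le\al\le m$, \emph{part $\al$} has the other entries of colour $\al$. \emph{Part $1$} has the rest.

By \eqref{e:omega}, the components of each part have $\ep\le\omega(K)$. So a nonzero part is some $\bw_{n'}$ with $m'<n'\le n$. If a part omits the ranks in $(r_k,r_{k+1}]$, its components satisfy
$$\ep_{N_k}\le r_k+N_k\,\omega(r_{k+1})\le r_k+1.$$
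Thus part $1$ is $(1,m)$-good, and part $\al\ge2$ is $(\al,m')$-good. Since $\cC_{\beta,n}\subseteq\cC_{\beta,n'}$, each element of $D_n$ lies below a sum of functionals belonging to these subschemes.

Now apply an element $g_0+g$ as in \eqref{e:g} to $x_j$, with $j$ large. The parts contribute at most $\frac2{16}$, and $g_0$ contributes at most $\|x_j\|_q\le\|x_j\|_{1,m}<\frac1{16}$. Component $\al$ of a head has $\ep\le\theta_\al$ and $\ep_\infty\le K\theta_\al$. By \eqref{e:W} and \eqref{e:first}, the heads contribute at most
$$\sum_\al\theta_\al\big(1+K\|x_j\|_{\al,\min\supp x_j}\big)\le\tfrac12+o(1).$$
This contradicts $\|x_j\|=1$.
\end{proof}

Regularity enters through the next lemma.

\begin{lem}\label{l:flat}
If the $w_k$ are $\al$-admissible and $\ep(w_k)\to0$, then $\pi_\al(w_k)\to0$.
\end{lem}

\begin{proof}
Suppose that $\pi_\al(w_k)>\eta>0$ for all $k$, and write $s=s_\al$. If $s(b)\le1$, the number of coordinates of $b$ with modulus above $\delta$ is bounded in terms of $\delta$. The $\ell_q$ norm of the remaining coordinates tends to $0$ with $\delta$, uniformly in $b$. We have $P_w(b)\le\ep(w)\|b\|_1$, as well as \eqref{e:Pw}. So, after passing to a subsequence, there are $\delta_k\downarrow0$ such that
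$$P_{w_k}(b)\le2^{-k}+s(b^{(k)})\qquad(s(b)\le1),$$
where $b^{(k)}$ keeps the coordinates with modulus in $(\delta_{k+1},\delta_k]$.

Let $Q\subseteq[0,1]^\nat$ be the pointwise closure of $\{(s(b^{(k)}))_k:s(b)\le1\}$. We claim that $Q\subseteq c_0$. If $s$ has finite cotype, it has a lower $\ell_r$ estimate for some $r<\infty$, and $Q$ is bounded in $\ell_r$. In the symmetric case, rearrange the $b^{(k)}$ onto fixed successive finite intervals and take limits. Each point of $Q$ is then dominated by a multiple of $(s(b_k))_k$, for a block sequence $(b_k)$ with bounded partial sums. Since $c_0$ does not embed, $s(b_k)\to0$.

So the coordinate functions are weakly null in $C(Q)$. By Mazur's theorem, some convex combination $w=\sum\lambda_kw_k$ has $P_w\le\eta\theta_\al s$. Then $\pi_\al(w)\le\eta\rho_\al\le\eta$, whereas additivity gives $\pi_\al(w)>\eta$.
\end{proof}

\begin{lem}\label{l:late}
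Let $L_{m,j}$ be the union of the sets $D_n$ for which $m\le n\le M_j$ and all components of $\bw_n$ have $\ep\le1/m$. Then $\|x_j\|_{L_{m,j}}\to0$ as $m,j\to\infty$.
\end{lem}

\begin{proof}
For $g\in\co L_{m,j}$, \eqref{e:W}, \eqref{e:first} and \eqref{e:stable} give
$$\langle g,x_j\rangle\le\sum_\al\big(\ep(W^\al)\|x_j\|_{\al,m}+\pi_\al(W^\al)\big)+2^{-j}.$$
The $\al$-th term is at most $\theta_\al+\rho_\al$, which is summable by \eqref{e:rho}. By Lemma~\ref{l:flat} it tends to $0$ as $m\to\infty$, uniformly in $g$ and $j$.
\end{proof}

We come to the main estimate.

\begin{lem}\label{l:main}
Let $0\ne a\in\mathbb R_+^d$ and $x=\sum_ia_ix_{j_i}$, where $j_1<\dots<j_d$. Let $g$, $m$ and $W^\al$ be as in \eqref{e:g} and \eqref{e:W}. There are $\al$-admissible shapes $V^\al$ with $\hat s_\al(a)\ep(V^\al)\le P_{W^\al}(a)$ such that
\begin{multline*}
\langle g,x\rangle\le\|a\|_q+\sum_\al\ep(W^\al)\|x\|_{\al,m}\\
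+\sum_{\al\in\Lambda}\big(3P_{W^\al}(a)+\hat s_\al(a)\pi_\al(V^\al)\big)+o(1).
\end{multline*}
The last term tends to $0$ as $j_1\to\infty$, at a rate depending only on $a$ and $(x_j)$.
\end{lem}

\begin{proof}
Put $E_i=\supp x_{j_i}$ and $m'=\min E_1$. Restrict all functionals to $\bigcup E_i$, and discard the indices $n>\max E_d$. Let $i(n)$ be the least $i$ with $n\le\max E_i$. Then $g_n$ vanishes on $E_i$ for $i<i(n)$. The restrictions of the $g_n$ to $E_{i(n)}$ contribute at most
$$\sum_ia_i\Big(\sum_{i(n)=i}\mu_n^\kappa\Big)^{1/\kappa}\le\|a\|_q.$$

Remove these restrictions, apply \eqref{e:W} to what remains, and expand each $W^\al$. Each leaf now carries one chain, and a chain coming from $g_n$ lives on the sets $E_i$ with $i>i(n)$. The \emph{home} of a nonzero term is the first $E_i$ that it meets. By subadditivity we may treat three parts of the chains separately.

\emph{First terms.} By (S1), the first nonzero terms of the chains of $W^\al$ contribute at most $\ep(W^\al)\|x\|_{\al,m}$. Remove them. All remaining terms belong to $G_{\al,m'}$.

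\emph{Terms away from home.} For each $i$, at most one term $f$ of a chain meets both $E_i$ and an earlier set. It is not a multiple of a unit vector. So it lies in some $D_{n'}$ with $\bw_{n'}$ being $(\al,m')$-good and $m'\le n'\le\min\supp f\le M_{j_i}$. Thus $f\in L_{m',j_i}$. By (S1) and Lemma~\ref{l:late}, the total contribution is at most
$$\sum_\al\theta_\al\sum_ia_i\|x_{j_i}\|_{L_{m',j_i}}=o(1).$$

\emph{Terms at home.} In each leaf, let the $i$-th segment be the smallest one containing the positions of the terms with home $E_i$. This defines shapes $W^\al|_i$, and Lemma~\ref{l:fold} provides $V^\al$. Only indices $n\le M_{j_i}$ contribute to $W^\al|_i$. An original leaf of length $k$ has at most $k^2$ nonempty segments, and (S2) lets us merge the copies in which the same segment was kept. After merging, $|W^\al|_i|\le\sum_{n\le M_{j_i}}|w_n^\al|^3$, so \eqref{e:stable} applies. By \eqref{e:first}, the contribution of component $\al$ is at most
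\begin{multline*}
\sum_ia_i\big(\ep(W^\al|_i)\|x_{j_i}\|_{\al,m'}+\pi_\al(W^\al|_i)+2^{-j_i-\al}\big)\\
\le P_{W^\al}(a)\max_i\|x_{j_i}\|_{\al,m'}+\hat s_\al(a)\pi_\al(V^\al)+2^{-j_1-\al}\|a\|_1.
\end{multline*}
If $\al\notin\Lambda$, then $\pi_\al=0$ and the maximum tends to $0$. Since $P_{W^\al}(a)\le\theta_\al\|a\|_1$, these $\al$ together contribute $o(1)$. The others are accounted for in the statement.
\end{proof}

\begin{prop}\label{p:sm}
$u\sim s_\beta$, where $\beta=\bigvee\Lambda$.
\end{prop}

\begin{proof}
Lemmas~\ref{l:lower} and~\ref{l:nonempty} give $s_\beta\lesssim u$. In Lemma~\ref{l:main} take $m=1$, and add the contribution of $g_0$, which is at most $\|x\|_q\le\|a\|_q$. Letting $j_1\to\infty$, we get
$$u(a)\le2\|a\|_q+\tfrac12u(a)+\sum_{\al\in\Lambda}(3\theta_\al+\rho_\al)\hat s_\al(a).$$
By \eqref{e:rho} and the uniformity of the system, $u\lesssim s_\beta$.
\end{proof}

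\begin{prop}\label{p:her}
For each $\tau\in I$, some normalized block sequence of $(x_j)$ generates a spreading model equivalent to $s_\tau$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:sm} there is $C$ with $\hat s_\al\le Cu$ for all $\al\in\Lambda$. Let $k$ run through $\chi^{-1}(\tau)$, and put $U_k=u(1_{N_k})$. Choose successive vectors $y_k$, each a sum of $N_k$ of the $x_j$. Take them so far out that $\|y_k\|/U_k\to1$ and the error in Lemma~\ref{l:main}, for $a=1_{N_k}$, is at most $1$.

Fix $\sigma\ne\tau$ and $m\ge\tau$, and estimate $\|y_k\|_{\sigma,m}$ by Lemma~\ref{l:main}. Only $(\sigma,m)$-good schemes occur, so $\ep(W^\al)\le\min(\theta_\al,1/m)$. By \eqref{e:Pw} and \eqref{e:scales},
$$P_{W^\al}(1_{N_k})\le(r_k+1)N_k^{1/q}=o(s_\al(1_{N_k})).$$
Hence, for each $\al$, $\ep(V^\al)\to0$ as $k\to\infty$, and $\pi_\al(V^\al)\to0$ by Lemma~\ref{l:flat}. Both limits are uniform in the functional. So each term of the sum over $\Lambda$ is $o(U_k)$, and it is also at most $C(3\theta_\al+\rho_\al)U_k$. As $N_k^{1/q}=o(U_k)$, we obtain
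\begin{equation}\label{e:her}
\limsup_k\frac{\|y_k\|_{\sigma,m}}{\|y_k\|}\le\sum_\al\min(\theta_\al,1/m).
\end{equation}
The right side tends to $0$ as $m\to\infty$. So the set $\Lambda'$ attached to a stable subsequence of $(y_k/\|y_k\|)$ is contained in $\{\tau\}$. Now apply Lemma~\ref{l:nonempty} and Proposition~\ref{p:sm}.
\end{proof}

\subsection{The norms $c_0$ and $\ell_1$}\label{s:exc}
Now let $q=\infty$, so that $\oplus$ is addition. We allow $c_0$ and $\ell_1$ to belong to $\cS$, but assume that $|I|\ge2$. We show that Propositions~\ref{p:sm} and~\ref{p:her} remain true after two changes to the definitions.

If $c_0\in\cS$, let $\zeta$ be its index, take $s_\zeta=\|\cdot\|_\infty$, and omit $\al=\zeta$ from the second condition in \eqref{e:scales}.

If $\ell_1\in\cS$, its index is $1$. Omit this index from \eqref{e:omega}, and number $I$ so that $\zeta\ne2$ unless $\cS=\{c_0,\ell_1\}$. Call a scheme \emph{special} if its entries outside component $1$ vanish, and declare special schemes to be $(2,m)$-good for every $m$. Say that a stable sequence has \emph{type $\ell_1$} if $\ell_1\in\cS$ and $1\in\Lambda$.

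Lemma~\ref{l:lower} is unchanged, and Lemma~\ref{l:flat} holds for $\al\ne\zeta$. In the proof of Lemma~\ref{l:nonempty}, if $\ell_1\in\cS$, first split off component $1$ of $\bw_n$. If nonzero, it is a special scheme $\bw_{n'}$ with $n'\le n$. If $n'\ge m'$, it gives an element of $G_{2,m'}$, which costs a further $\frac1{16}$. Otherwise it goes into the head, provided $K\ge|w^1_{n'}|$ for all $n'<m'$. The contradiction persists.

Lemma~\ref{l:late} is replaced by the following.

\begin{lem}\label{l:late2}
There are numbers $\delta(m,j)$, tending to $0$ as $m,j\to\infty$, such that
$$\langle f,x_{j_1}+\dots+x_{j_d}\rangle\le2+d\,\delta(m,j_1)\qquad(f\in G_{\al,m},\ j_1<\dots<j_d),$$
unless $\al=2$ and $(x_j)$ has type $\ell_1$.
\end{lem}

\begin{proof}
We may assume that $f\in D_n$, where $n\ge m$ and $\bw_n$ is $(\al,m)$-good. The first $x_{j_i}$ that $f$ meets contributes at most $1$. For each later one we have $n\le M_{j_i}$, so the components other than $\zeta$ are estimated on it as in Lemma~\ref{l:late}. If $\bw_n$ is good only by being special, then $1\notin\Lambda$, and that estimate gives $\|x_{j_i}\|_{1,m}+2^{-j_i}$, which also tends to $0$.

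It remains to treat the component $w=w_n^\zeta$. Admissibility gives $\ep_\infty(w)\le1$. A term of a chain contributes at most its coefficient times the number of the $x_{j_i}$ that it meets. Along one chain, these numbers exceed $1$ by at most $d$ in total. So this component contributes at most $\ep_\infty(w)+d\,\ep(w)\le1+d/m$.
\end{proof}

A sequence of type $\ell_1$ has $u\sim\ell_1$ by Lemma~\ref{l:lower}. For any other sequence Lemma~\ref{l:main} still holds, and only the terms away from home need a new argument. For such a term $f$, let $J_f$ be the set of $i$ for which $f$ meets $E_i$ after its home. These sets are successive along each chain. Bounding $a_i$ by its maximum over $J_f$, we see that component $\al$ contributes at most
$$P_{W^\al}(a)\sup_{f\in G_{\al,m'}}\langle f,x_{j_1}+\dots+x_{j_d}\rangle.$$
The supremum is at most $2+o(1)$, uniformly in $\al$, and it is $o(1)$ for each $\al\notin\Lambda$. The factor $3$ in Lemma~\ref{l:main} allows for this. Thus Proposition~\ref{p:sm} holds.

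For Proposition~\ref{p:her} there are three cases. In each, $\Lambda'$ is the set attached to a stable subsequence of $(y_k/\|y_k\|)$.

(a) \emph{$u$ is equivalent to neither $c_0$ nor $\ell_1$.} We repeat the proof. The term with $\al=\zeta$ is bounded, hence $o(U_k)$. Special schemes affect only $W^1$, and only when $\sigma=2$. Since $1\notin\Lambda$ if $\ell_1\in\cS$, their sole effect is to add $\theta_1\limsup_k\|y_k\|_{1,m}/\|y_k\|$ to the right side of \eqref{e:her}. So either $\Lambda'=\{\tau\}$, or $\tau=1\in\Lambda'$. In both cases $\bigvee\Lambda'=\tau$.

(b) \emph{$u\sim c_0$.} Then $\Lambda=\{\zeta\}$. Let $\bw_{n(k)}$ consist of the leaf $\theta_\zeta1_k/k$ in component $\zeta$. It is $(1,m)$-good for $m\le k$, and $n(k)\to\infty$. As in Lemma~\ref{l:lower}, choose a bounded block sequence $(y_k)$, with $y_k$ a sum of $k$ of the $x_j$, such that $\|y_k\|_{D_{n(k)}}\ge\theta_\zeta\gamma_\zeta/2$. Then $1\in\Lambda'$, and we obtain $s_1$.

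(c) \emph{$u\sim\ell_1$.} Let $y_k$ be an average of $k$ of the $x_j$, far enough out that $(y_k)$ is a seminormalized block sequence. Lemma~\ref{l:late2} gives $\Lambda'=\{2\}$, and we obtain $s_2$.

If $\cS=\{c_0,\ell_1\}$, then (b) and (c) finish the proof. Otherwise at most two applications of them lead to case (a).

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:B}]
For $\cS=\{\ell_1\}$ take $T$, and for $\cS=\{c_0\}$ take $T^*$. Otherwise choose a uniform system by Proposition~\ref{p:unif}, and construct $X$ with $q=\infty$. By Propositions~\ref{p:sm} and~\ref{p:her}, the classes of spreading models of normalized block sequences in any block subspace are exactly the members of $\cS$. In particular no block sequence is equivalent to the basis of $c_0$ or of $\ell_1$. So $X$ is reflexive by James's theorem.

Every normalized weakly null sequence has a subsequence that is a small perturbation of a block sequence, and every subspace contains a small perturbation of a block subspace. Hence $SP_w(Y)=\cS$ for every subspace $Y$.
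\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Clearly (ii) implies (i). Assume (i). The uniform system of Proposition~\ref{p:nec} consists of norms that are $2$-equivalent to norms finitely representable in $X$. They have nontrivial type and finite cotype, and so nontrivial upper and lower estimates, with common constants. Now (iii) follows from Fact~\ref{f:JN} and \cite[Theorem 1.f.7]{LT}.

Assume (iii). Decreasing $p$, we may suppose that no member of $\cS$ is $\ell_p$. Fix a finite $q>r/p$. For $s$ in the given system put
$$s^\flat(a)=\inf\Big\{\sum_ks(|a_k|^{1/p})^p:a=\sum_ka_k\Big\},$$
$$s^\sharp(a)=\sup\Big\{\Big(\sum_ks^\flat(h_ka)^q\Big)^{1/q}:\sum_k|h_k|^q\le1\Big\},$$
where the $a_k$ and $h_k$ are vectors. Both norms belong to $\cN$. By convexity and concavity, they are equivalent to $s(|a|^{1/p})^p$ with constants independent of $s$. Also $s^\sharp$ is $q$-concave with constant one, dominates $\ell_{r/p}$, and is not equivalent to $\ell_1$.

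Taking powers commutes with $\otimes$ and with maxima. So the norms $s^\sharp$ form a uniform system for a set satisfying (J) and (N). Construct $X$ from them with this $q$, and let $X^{(p)}$ be its $p$-convexification. It is $p$-convex and $pq$-concave with constants one, hence uniformly convex \cite[Theorem 1.f.1]{LT}. The map $x\mapsto\operatorname{sign}(x)|x|^p$ matches the block sequences and block subspaces of $X^{(p)}$ with those of $X$. Propositions~\ref{p:sm} and~\ref{p:her}, followed by the same perturbation argument, give (ii).
\end{proof}

\begin{cor}
A regular norm is the unique spreading model of some reflexive space if and only if it is submultiplicative.
\end{cor}

This applies to the Lorentz norm $d(w,1)$ whenever its fundamental function is submultiplicative. So \cite[Problem 1.6]{DOS}, which asks whether a reflexive space with countably many spreading models must have $c_0$ or some $\ell_p$ among them, has a negative answer.

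\begin{cor}
For every nonempty well-ordered $F\subseteq[1,\infty]$ there is a reflexive space each of whose subspaces $Y$ has $SP_w(Y)=\{\ell_p:p\in F\}$, where $\ell_\infty$ stands for $c_0$.
\end{cor}

For finite $F$ this is in \cite{BFM}. That paper also treats an increasing sequence together with its limit, but does not decide whether the limit occurs in every subspace.

Finally we recover the theorems on order types. Let $L$ be a countable semi-lattice with no infinite increasing sequence. The spreading models of the space built for $L$ in \cite{LeT} are Lorentz norms $d(w,1)$, which are regular. By Theorem~\ref{t:B}, this very set occurs in every subspace of a reflexive space. Alternatively, adjoin a least element to $L$ and take the space of \cite[Theorem 3.1]{DOS}. It is an $\ell_p$-sum of Orlicz spaces with uniform nontrivial upper and lower estimates, so it is superreflexive. Condition (iii) of Theorem~\ref{t:C} passes to subsets closed under joins. Deleting the least element therefore realizes $L$ in every subspace of a uniformly convex space.

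\section{A set of spreading models that forces $\ell_1$}

One might expect Theorem~\ref{t:B} to hold for all the countable sets of Theorem~\ref{t:A}. It does not.

\begin{thm}\label{t:D}
There is a symmetric submultiplicative $t\in\cN$ such that every Banach space $X$ with $SP_w(X)=\{t\}$ contains $\ell_1$.
\end{thm}

Such spaces exist by Theorem~\ref{t:A}. To define $t$, put
$$\psi(k)=\sum_{i\ge1}\operatorname{dist}(2^{-i}k,\mathbb Z),\qquad h(k)=(k+1)^22^{\psi(k)},\qquad S_k=4^kh(k).$$
The function $\psi$ is even and subadditive, and it equals $1$ at every power of $2$. It is unbounded, since $\psi((4^m-1)/3)\ge m/4$. Since $|\psi(k+1)-\psi(k)|\le1$, we have $2\le S_{k+1}/S_k\le32$. Let
$$t(b)=\sup_{k\ge0}64^{-k}S_k\big\||b|\big\|_{(64^k)},\qquad v_k=S_k^{-1}1_{64^k}.$$
Then
\begin{equation}\label{e:vk}
64^{-n}S_n\|v_k\|_{(64^n)}\le2^{-|n-k|},
\end{equation}
with equality for $n=k$. So $t(v_k)=1$, and any concatenation of distinct $v_k$'s has norm at most $3$.

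\begin{lem}
The norm $t$ is submultiplicative.
\end{lem}

\begin{proof}
If $t(b)\le1$, then $|b|^*_{64^k}\le1/S_k$. So the decreasing rearrangement of $|b|$ lies below a finite sum $32\sum_kv_k$. Now $v_k\otimes v_l=\frac{S_{k+l}}{S_kS_l}v_{k+l}$, and subadditivity of $\psi$ gives
$$\sum_{k+l=n}\frac{S_n}{S_kS_l}\le\sum_{k+l=n}\frac{(n+1)^2}{(k+1)^2(l+1)^2}\le C.$$
By \eqref{e:vk}, $t(a\otimes b)\le3\cdot32^2C$ whenever $t(a),t(b)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
Suppose that $SP_w(X)=\{t\}$ and that $X$ does not contain $\ell_1$. Let $(y_k)$ be a normalized weakly null sequence generating a spreading model equivalent to $t$. Fix a free ultrafilter on $\nat$.

Let $\mathbf b=(b_m)$ be a sequence of finite sequences with $1\le t(b_m)\le3$ for large $m$. If $b_m$ has length $r(m)$, put
$$\lim_zF(z)=\lim_m\lim_{k_1}\cdots\lim_{k_{r(m)}}F\Big(\sum_ib_m(i)y_{k_i}\Big),$$
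all limits on the right being along the ultrafilter. Define
$$U_{\mathbf b}(a)=\lim_{z_1}\cdots\lim_{z_d}\Big\|\sum_ia_iz_i\Big\|.$$
For convex Lipschitz $F$, the function $\lambda\mapsto\lim_kF(\lambda y_k)$ is convex. By weak lower semicontinuity it has its minimum at $0$. Applying this at each limit in turn, we obtain:
\begin{itemize}
\item[$(*)$] The limit $U_{\mathbf b}(a)$ does not increase if the coefficients $b_m(i)$ are multiplied by factors in $[0,1]$. The factors may depend on all the indices $m$ chosen so far.
\end{itemize}

We claim that $U_{\mathbf b}\sim t$, and that $U_{\mathbf b}\le Ct$ with $C$ independent of $\mathbf b$. By separability there is a bounded sequence $(z^j)$ along which each function
$$z\mapsto\lim_{z_{i+1}}\cdots\lim_{z_d}\Big\|y+a_iz+\sum_{l>i}a_lz_l\Big\|\qquad(y\in[y_k],\ a\in\mathbb R^d,\ i\le d)$$
converges to its $\lim_z$. By backward induction, the iterated limits along $(z^j)$ equal $U_{\mathbf b}$. By Rosenthal's theorem \cite{R} we may assume that $(z^j)$ is weakly Cauchy and generates $U_{\mathbf b}$. Then $(z^{2j}-z^{2j-1})$ is weakly null and generates $U_{\mathbf b}(\,\cdot\otimes(-1,1))$. By $(*)$, this lies between $U_{\mathbf b}$ and $2U_{\mathbf b}$. The claim follows from the hypothesis and Fact~\ref{f:sup}.

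Choose $n_1<n_2<\cdots$ with $h(n_m)=\max_{k\le n_m}h(k)$, and let $\mathbf b=(v_{n_m})_m$. Fix $\delta>0$ with $U_{\mathbf b}\ge\delta t$. Given $l\ge1$, let $b'_m$ be the concatenation of the vectors $v_{n_i-l}$ with $i\le m$ and $n_i\ge l$, and put $\mathbf b'=(b'_m)$.

In $U_{\mathbf b'}(1_{64^{n+l}})$, divide the vectors $z_i$ into $64^n$ successive groups of size $64^l$. If the first vector of a group has index $m$, the others may be assumed to have larger indices. Keep only the piece $v_{n_m-l}$ in each vector of that group. What remains of the group is
$$1_{64^l}\otimes v_{n_m-l}=4^l\frac{h(n_m)}{h(n_m-l)}\,v_{n_m}\ge4^lv_{n_m}.$$
Therefore, by $(*)$,
$$CS_{n+l}\ge U_{\mathbf b'}(1_{64^{n+l}})\ge4^lU_{\mathbf b}(1_{64^n})\ge\delta4^lS_n.$$
So $Ch(n+l)\ge\delta h(n)$ for all $n,l\ge1$. Take for $n+l$ the power of $2$ in $(n,2n]$. This gives $2^{\psi(n)}\le8C/\delta$ for all $n$, contradicting the unboundedness of $\psi$.
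\end{proof}

Theorems~\ref{t:B} and~\ref{t:D} do not give a complete criterion for reflexive spaces when $\cS$ has irregular members other than $c_0$.

\begin{prob}
Which of those countable sets are of the form $SP_w(X)$ with $X$ reflexive?
\end{prob}

\end{document}
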